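\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand\om{\omega}
\newcommand\si{\sigma}
\newcommand\dd{\mathbf d}
\newcommand\ii{\mathbf i}
\newcommand\J{\mathbf J}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Diff{\operatorname{Diff}}
\newcommand\Den{\operatorname{Den}}
\newcommand\iso{\mathrm{iso}}
\newcommand\ex{\mathrm{ex}}
\newcommand\ham{\mathrm{ham}}
\newcommand\quant{\mathrm{quant}}
\newcommand\cO{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Two Hamiltonian flows and the coadjoint orbits\\ of isotropic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gay-Balmaz and Vizman that the connected components of the Grassmannian of isotropic volume submanifolds with vanishing first cohomology are coadjoint orbits of the quantomorphism group, and of the Hamiltonian group in the compact case. The proof takes place in one chart. Every point of the chart is reached from its center by two explicit Hamiltonian flows, and the orbit symplectic form is the differential of an explicit polynomial 1-form. The same argument covers exact isotropic submanifolds of an exact symplectic manifold.
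\end{abstract}

\section{Introduction and preliminaries}\label{s1}

A compact submanifold $N$ of a symplectic manifold $(S,\om)$, equipped with a volume $\nu$, integrates Hamiltonian functions and so defines a point in the dual of the Poisson algebra. Our subject is the coadjoint orbit through this point when $N$ is isotropic. Gay-Balmaz and Vizman showed that, if $H^1(N)=0$, the orbit is a connected component of the Grassmannian of isotropic volume submanifolds, and they computed its symplectic form \cite[Theorems 4.1--4.3]{GBV}.

Orbits of this kind first appeared, heuristically and for Lagrangian $N$, in \cite{W90}. Lee \cite{Lee} treated the isotropic case rigorously, constructing the spaces and their symplectic forms as quotients of manifolds of embeddings. The proof in \cite{GBV} is by reduction in the ideal fluid dual pair, and its transitivity step applies an extension lemma for 1-jets along a path of embeddings. The most direct treatment known to us is that of Haller and Vizman \cite{HV23,HV25}. They construct local sections for the Hamiltonian action on isotropic submanifolds and embeddings, and pass to volume submanifolds by Moser's theorem and a lemma on associated bundles. The properties of the orbit form then come from a general lemma on regular Lie groups. A recent survey is \cite[Section 3]{KMV}.

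In the present paper the required Hamiltonians are written down. A neighborhood of $N$ is modeled on $T^*N\oplus E$, where $E$ is the symplectic normal bundle. In terms of its points $(q,p,e)$, the Hamiltonians are
\[
K_t=p(Z_t(q))\qquad\text{and}\qquad F=a(q)+\om_E(s(q),e).
\]
The flow of $K_t$ preserves $N$ and changes its volume. The flow of the autonomous function $F$ moves $N$ along the fibers, and reaches every nearby isotropic submanifold at time one.

The ingredients have classical sources. The model is Weinstein's \cite{W77,W81}, and it is used to obtain charts in \cite[Section 8]{Lee} and \cite[Section 3]{HV23}. The first flow is the cotangent lift of Moser's isotopy \cite{Moser}. When $E=0$, the second is the familiar translation by $\dd a$. Cut-off fiber translations serve a similar purpose for the volume preserving group in \cite[Section 2]{HV25}.

\paragraph{Contribution of the paper.}
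The theorems are known, and the contribution is the shorter proof.
\begin{itemize}
\item Transitivity, infinitesimal transitivity and the existence of smooth local sections all follow from one formula, Proposition \ref{flows}. No extension lemma, manifold of embeddings, principal bundle or reduction is needed.
\item The symplectic form is seen to be smooth, closed and nondegenerate from its expression in the chart, Proposition \ref{form}. No calculus on the diffeomorphism group is needed for this.
\end{itemize}
Apart from standard differential geometry, the only input is Weinstein's neighborhood theorem. The earlier work already uses it to make the isotropic Grassmannian a manifold, a fact that we also prove here.

\paragraph{Plan of the paper.}
The rest of this section fixes notation. Section \ref{s2} contains the chart and the two flows. The main theorem is proved in Section \ref{s3}, and its exact version in Section \ref{s4}.

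\paragraph{Nonlinear Grassmannians.}
Let $S$ be connected and let $M$ be a closed manifold with volume $\mu$. Cohomology has real coefficients, and a \emph{volume} is a positive smooth density (see Remark \ref{orient}). The space $\Gr^{M,\mu}(S)$ consists of the pairs $(N,\nu)$, where $N\subset S$ is a submanifold diffeomorphic to $M$ and $\nu$ is a volume on $N$ with $\int_N\nu=\int_M\mu$. For disconnected $M$ this condition is imposed component by component. The pairs with $N$ isotropic form the subset $\Gr_{\iso}^{M,\mu}(S)$.

We write $\Den_0(N)$ for the space of smooth densities with zero integral on each component of $N$. Each of them equals $\pounds_Z\nu$ for a vector field $Z$ depending linearly and continuously on it: take the gradient of a solution of Poisson's equation, for a metric with volume $\nu$.

The standard charts of the Fr\'echet manifold $\Gr^{M,\mu}(S)$ are as follows, see \cite[Theorem 44.1]{KM} and \cite[Section 2.1]{HV23}. Identify a neighborhood of $N$ with a neighborhood $U$ of the zero section in a vector bundle over $N$. A section $\si$ with values in $U$ and a volume $\rho\in\nu+\Den_0(N)$ are then the coordinates of $(\si(N),\si_*\rho)$. Diffeomorphisms of $S$ act smoothly, by $\varphi\cdot(N,\nu)=(\varphi(N),\varphi_*\nu)$.

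A vector field $v$ along $N$ is the initial velocity of a curve of embeddings $f_t$ starting at the inclusion. Let $[v]$ be the initial velocity of $(f_t(N),f_{t*}\nu)$. Given a complement $C$ of $TN$ in $TS|_N$, we split $v=v^\perp+v^\parallel$ and, as in \cite{GBV}, label tangent vectors by
\begin{equation}\label{label}
[v]\longleftrightarrow(v^\perp,\pounds_{v^\parallel}\nu)\in\Gamma(C)\times\Den_0(N).
\end{equation}
At a point $(\si,\rho)$ of a chart, take for $C$ the vertical bundle and identify $\si(N)$ with $N$. Then \emph{the coordinate vector $(\dot\si,\dot\rho)$ has the label $(\dot\si,-\dot\rho)$}. Indeed, writing $f_t\circ\si=\si_t\circ\psi_t$ with $\psi_t\in\Diff(N)$, we have $v^\perp=\dot\si$, $v^\parallel=\dot\psi$ and $\rho_t=\psi_{t*}\rho$.

\paragraph{The groups and their coadjoint orbits.}
Hamiltonian vector fields are defined by $\ii_{X_h}\om=\dd h$, and $\Diff_{\ham}(S)$ is the group of time-one maps of Hamiltonian isotopies. Suppose that $\pi:P\to S$ is a prequantum bundle, with connection form $\alpha$, curvature $\dd\alpha=\pi^*\om$ and circle generator $R$. The Lie algebra of the quantomorphism group is identified with $C^\infty(S)$ by $\xi_h=X_h^{\rm hor}-(h\circ\pi)R$. The identity component $\Diff_{\quant}(P)_0$ acts on $S$ through Hamiltonian diffeomorphisms, and the flow of $\xi_{h_t}$ covers that of $X_{h_t}$.

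An element covering $\varphi$ has adjoint action $h\mapsto h\circ\varphi^{-1}$. Hence the Lie bracket is $[h,k]=\om(X_h,X_k)$, and the coadjoint action on $C^\infty(S)^*$ is the push-forward of distributions. The orbit symplectic form at $m$ takes the value $\langle m,[h,k]\rangle$ on the generators of $h$ and $k$.

The smooth structure of a coadjoint orbit is understood as in \cite[Section 2.1]{HV25}: the action is smooth and the orbit maps have smooth local sections. There is at most one such structure, because near a point $x_0$ the identity map between two of them has the form $x\mapsto g(x)\cdot x_0$ with $g$ smooth.

\section{Isotropic submanifolds in normal form}\label{s2}

\paragraph{The model.}
The symplectic normal bundle of an isotropic submanifold $N$ is $E=TN^\om/TN$, with the fiberwise symplectic form $\om_E$ induced by $\om$.

\begin{theorem}[Weinstein \cite{W77,W81}]\label{wein}
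If a compact manifold $N$ is isotropically embedded in two symplectic manifolds with isomorphic symplectic normal bundles, then the identity of $N$ extends to a symplectomorphism between neighborhoods of $N$.
\end{theorem}

Fix $(N,\nu)\in\Gr_{\iso}^{M,\mu}(S)$ and a linear connection $\nabla$ on $E$. On the total space of $T^*N\oplus E$ consider the 1-form $\vartheta=p\,\dd q+\frac12\om_E(e,\nabla e)$. Its pullback by a section $\si=(\beta,s)$ is
\begin{equation}\label{pull}
\si^*\vartheta=\beta+\tfrac12\om_E(s,\nabla s).
\end{equation}
On vertical vectors $w_i=(p_i,e_i)$ at the point $(q,p,e)$ we have
\begin{equation}\label{vert}
\vartheta(w_1)=\tfrac12\om_E(e,e_1),\qquad \dd\vartheta(w_1,w_2)=\om_E(e_1,e_2).
\end{equation}
At the points of the zero section, $\dd\vartheta=\dd p\wedge\dd q+\om_E$. So $\dd\vartheta$ is symplectic near the zero section, which is isotropic with symplectic normal bundle $E$. By Theorem \ref{wein} we may identify a neighborhood of $N$ in $S$ with a fiberwise convex neighborhood $U$ of the zero section, in such a way that $\om=\dd\vartheta$.

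\paragraph{Coordinates.}
In this section and the next we assume $H^1(M)=0$. Let $C_0^\infty(N)$ be the space of functions with zero $\nu$-mean on each component of $N$. For $a\in C_0^\infty(N)$ and $s\in\Gamma(E)$, put
\[
\si_{a,s}=\big(\dd a-\tfrac12\om_E(s,\nabla s),\,s\big),\qquad\text{so that}\qquad\si_{a,s}^*\vartheta=\dd a.
\]

\begin{lemma}\label{chart}
The set $\Gr_{\iso}^{M,\mu}(S)$ is a submanifold of $\Gr^{M,\mu}(S)$, and
\[
(a,s,\rho)\longmapsto\big(\si_{a,s}(N),(\si_{a,s})_*\rho\big)
\]
is a chart on it, centered at $(0,0,\nu)$. Along any curve in this chart, $\si=\si_{a,s}$ satisfies
\begin{equation}\label{var}
\si^*(\ii_{\dot\si}\om)=\dd\big(\dot a-\tfrac12\om_E(s,\dot s)\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{pull}, the map $(\beta,s)\mapsto(\si^*\vartheta,s)$ is a diffeomorphism of $\Omega^1(N)\times\Gamma(E)$, whose inverse subtracts $\frac12\om_E(s,\nabla s)$. The image of $\si$ is isotropic if and only if $\si^*\vartheta$ is closed, that is, equal to $\dd a$ for a unique $a\in C_0^\infty(N)$. In the new coordinates this is a closed linear condition, so we have a submanifold chart.

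Differentiating $\si^*\vartheta=\dd a$ with Cartan's formula gives $\si^*(\ii_{\dot\si}\om)+\dd(\vartheta(\dot\si))=\dd\dot a$. Since $\dot\si$ is vertical, \eqref{var} follows from \eqref{vert}.
\end{proof}

\paragraph{The two flows.}
Choose $\chi\in C_c^\infty(U)$ equal to $1$ on an open set $U'\supset N$. Let $W$ be a convex open neighborhood of $(0,0,\nu)$ in the chart, on which $\rho>0$ and $\si_{a,s}(N)\subset U'$. Given $(a,s,\rho)\in W$, write $\rho=\nu+\pounds_Z\nu$. For $0\le t\le1$ set
\[
\rho_t=\nu+t\pounds_Z\nu,\qquad Z_t=\frac{\nu}{\rho_t}Z,\qquad
K_t=p(Z_t(q)),\qquad F=a(q)+\om_E(s(q),e).
\]

\begin{proposition}\label{flows}
Let $\psi_t$ and $\varphi_t$ be the Hamiltonian flows of $\chi K_t$ and $\chi F$ on $S$. Then $\varphi_t\psi_t\cdot(N,\nu)$ is the point with coordinates $(ta,ts,\rho_t)$, for $0\le t\le 1$.
\end{proposition}

\begin{proof}
Along $N$ we have $\om=\dd p\wedge\dd q+\om_E$, hence $X_{K_t}=-Z_t$ there. Thus $\psi_t$ preserves $N$, and on $N$
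\[
\frac{d}{dt}\psi_t^*\rho_t=\psi_t^*\big(\pounds_Z\nu-\pounds_{Z_t}\rho_t\big)=0,
\]
because $\pounds_{fZ}\rho_t=\pounds_Z(f\rho_t)$ for any function $f$. So $\psi_t\cdot(N,\nu)=(N,\rho_t)$.

It remains to show that $\varphi_t|_N$ is the section $\si_t=\si_{ta,ts}$. We claim that $\ii_{\dot\si_t}\om=\dd F$ at the points of $\si_t(N)$. On a vertical vector $(p_1,e_1)$ both sides equal $\om_E(s,e_1)$, by \eqref{vert}. On vectors tangent to $\si_t(N)$ they agree too, since \eqref{var} and $\om_E(s,s)=0$ give
\[
\si_t^*(\ii_{\dot\si_t}\om)=\dd a=\dd(F\circ\si_t).
\]
Therefore $t\mapsto\si_t(q)$ is the integral curve of $X_F$ starting at $q$. It stays in $U'$, where $\chi=1$, so it equals $\varphi_t(q)$.
\end{proof}

\begin{corollary}\label{trans}
Let $G$ be $\Diff_{\ham}(S)$ or, if $S$ is prequantizable, $\Diff_{\quant}(P)_0$. The $G$-orbits in $\Gr_{\iso}^{M,\mu}(S)$ are its connected components, and the orbit maps have smooth local sections. Every tangent vector at $(N,\nu)$ has the form $[X_h|_N]$.
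\end{corollary}

\begin{proof}
By Proposition \ref{flows} with $t=1$, the orbit of $(N,\nu)$ contains $W$. As $(N,\nu)$ is arbitrary, all orbits are open. They are also path connected, so they are the connected components.

The functions $\chi K_t$ and $\chi F$ depend smoothly on $(a,s,\rho)$ and have supports in a fixed compact set. Hence $\varphi_1\psi_1$, and its lift to $P$, depend smoothly on the point of $W$. This is the local section.

Finally, differentiation at $t=0$ gives $(a,s,\rho-\nu)=[X_h|_N]$ with $h=\chi(F+K_0)$. Every tangent vector is a multiple of such a vector.
\end{proof}

\section{Isotropic Grassmannians as coadjoint orbits}\label{s3}

\paragraph{The symplectic form.}
Let $(u,\gamma)$ be the label \eqref{label} of a vector tangent to $\Gr_{\iso}^{M,\mu}(S)$. By \eqref{var}, there is a function $h_u$ on $N$ with $(\ii_u\om)|_{TN}=\dd h_u$. This property does not depend on the complement $C$, as $N$ is isotropic. The 2-form of \cite[Theorem 4.1]{GBV} is
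\begin{equation}\label{om0}
\om_0\big((u,\gamma),(v,\lambda)\big)=\int_N\big(\om(u,v)\nu+h_v\gamma-h_u\lambda\big).
\end{equation}
There, $C$ is the orthogonal complement for a Riemannian metric, and $\gamma,\lambda\in\Den_0(N)$ are written as exact top degree forms.

\begin{proposition}\label{form}
The form $\om_0$ is a smooth, closed and weakly nondegenerate 2-form on $\Gr_{\iso}^{M,\mu}(S)$. It is independent of $C$, since
\begin{equation}\label{inv}
\om_0([u],[v])=\int_N\om(u,v)\,\nu.
\end{equation}
\end{proposition}

\begin{proof}
Since $N$ is isotropic,
\[
\om(u,v)=\om(u^\perp,v^\perp)+\dd h_{u^\perp}(v^\parallel)-\dd h_{v^\perp}(u^\parallel).
\]
Integration by parts against $\nu$ gives \eqref{inv}.

We may therefore compute in the chart of Lemma \ref{chart}, with $C$ vertical. By \eqref{vert} and \eqref{var}, the value of $\om_0$ on two vectors $(\dot a_i,\dot s_i,\dot\rho_i)$ at $(a,s,\rho)$ is
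\begin{equation}\label{coord}
\int_N\big(\om_E(\dot s_1,\dot s_2)\rho+h_1\dot\rho_2-h_2\dot\rho_1\big),\qquad h_i=\dot a_i-\tfrac12\om_E(s,\dot s_i).
\end{equation}
This is the exterior derivative of the polynomial 1-form
\[
\Theta=\int_N\big(\tfrac12\om_E(s,\dot s)-\dot a\big)\rho,
\]
so $\om_0$ is smooth and closed. At the center of the chart $h_i=\dot a_i$. There \eqref{coord} is the direct sum of the form $\int_N\om_E(\dot s_1,\dot s_2)\nu$ on $\Gamma(E)$ and the form given by the integration pairing of $C_0^\infty(N)$ with $\Den_0(N)=C_0^\infty(N)\,\nu$. Both are weakly nondegenerate, and every point is the center of a chart.
\end{proof}

\paragraph{The coadjoint orbits.}
The next two statements are Theorems 4.2 and 4.3 of \cite{GBV}.

\begin{theorem}\label{main}
Let $(S,\om)$ have a prequantum bundle $P$, let $H^1(M)=0$, and let $\cO$ be a connected component of $\Gr_{\iso}^{M,\mu}(S)$ with the form \eqref{om0}. Then
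\[
\J:\cO\to C^\infty(S)^*,\qquad\langle\J(N,\nu),h\rangle=\int_Nh\,\nu,
\]
is an equivariant momentum map for the action of $\Diff_{\quant}(P)_0$, and it is a symplectic diffeomorphism onto a coadjoint orbit of this group.
\end{theorem}

\begin{proof}
The map $\J$ is injective, because $N$ is the support of $\J(N,\nu)$ and every smooth function on $N$ extends to $S$. It is equivariant, because
\[
\langle\J(\varphi\cdot(N,\nu)),h\rangle=\int_N(h\circ\varphi)\,\nu.
\]
By Corollary \ref{trans}, $\cO$ is a single orbit and its orbit maps have smooth local sections. So $\J$ is a diffeomorphism onto a coadjoint orbit.

Let $\zeta_h=[X_h|_N]$ be the infinitesimal generator of $h$. By \eqref{inv},
\begin{align*}
\om_0(\zeta_h,\zeta_k)&=\int_N\om(X_h,X_k)\,\nu=\langle\J(N,\nu),[h,k]\rangle,\\
\om_0(\zeta_h,\zeta_k)&=\int_N\dd h(X_k)\,\nu=\dd\langle\J,h\rangle(\zeta_k).
\end{align*}
The generators exhaust the tangent space, again by Corollary \ref{trans}. Thus the first line says that $\om_0$ is the pullback of the orbit symplectic form, and the second says that $\J$ is a momentum map.
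\end{proof}

\begin{theorem}\label{compact}
Let $(S,\om)$ be compact, not necessarily prequantizable, and let $H^1(M)=0$. Every connected component of $\Gr_{\iso}^{M,\mu}(S)$, with the form \eqref{om0}, is symplectically diffeomorphic to a coadjoint orbit of $\Diff_{\ham}(S)$ by the momentum map
\[
\langle\J^0(N,\nu),X_h\rangle=\int_Nh_0\,\nu,
\]
where $h_0$ is the Hamiltonian of $X_h$ with zero mean on $S$.
\end{theorem}

\begin{proof}
The functions with zero mean form a Lie subalgebra of $C^\infty(S)$ which is invariant under symplectomorphisms and isomorphic to the Lie algebra of $\Diff_{\ham}(S)$. The map $\J^0$ is the restriction of $\J$ to this subalgebra. It is still injective, since the remaining value $\langle\J(N,\nu),1\rangle=\int_M\mu$ is fixed. The proof of Theorem \ref{main} now applies unchanged.
\end{proof}

\begin{remark}\label{orient}
Volumes have to be read as densities, as they are in \cite{W90,HV23}. If $\nu$ is a top degree form which also records an orientation of $N$, one obtains a finite covering of our Grassmannian. By the theorems above, each of its components covers a coadjoint orbit, but the degree can exceed one. For example, the unitary isotopy $\operatorname{diag}(1,1,e^{it})$, $0\le t\le\pi$, returns the round sphere $S^2\subset\mathbb R^3\subset\mathbb C^3$ to itself with the same measure and the opposite orientation.
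\end{remark}

\section{The exact case}\label{s4}

Suppose that $\om=-\dd\theta$, and drop the assumption on $H^1(M)$. Let $\Gr_{\iso,\ex}^{M,\mu}(S)$ consist of the pairs $(N,\nu)$ for which $\theta|_{TN}$ is exact. The following is Theorem 6.3 of \cite{GBV}.

\begin{theorem}\label{exact}
The conclusions of Theorem \ref{main} hold for every connected component of $\Gr_{\iso,\ex}^{M,\mu}(S)$, with $P=S\times S^1$ and $\alpha=\dd t-\pi^*\theta$.
\end{theorem}

\begin{proof}
The set $\Gr_{\iso,\ex}^{M,\mu}(S)$ is invariant, since $\varphi^*\theta-\theta$ is exact for every Hamiltonian diffeomorphism $\varphi$. Take the model of Section \ref{s2} around one of its points. The 1-form $\theta+\vartheta$ is closed on $U$ and its restriction to $N$ is exact. It is therefore exact on $U$, which retracts by deformation onto $N$. So $\si^*\theta$ is exact if and only if $\si^*\vartheta$ is exact, that is, if and only if $\si=\si_{a,s}$ for some $a$ and $s$.

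Hence Lemma \ref{chart} holds for $\Gr_{\iso,\ex}^{M,\mu}(S)$. That lemma was the only place where $H^1(M)=0$ was used, so the rest of the proof carries over.
\end{proof}

\section{Conclusion}

The coadjoint orbits of isotropic volume submanifolds described in \cite{GBV} are obtained from two facts about one chart. Its rays are traced out by the flows of $p(Z_t)$ and $a+\om_E(s,e)$, and the orbit form in it is $\dd\Theta$. The chart also yields Darboux coordinates: if $s$ is replaced by $\tilde s=\sqrt{\rho/\nu}\,s$, then $\om_E(s,\dot s)\rho=\om_E(\tilde s,\dot{\tilde s})\nu$, so $\dd\Theta$ has constant coefficients. The separate results of \cite{GBV} on prequantization and on nonzero momenta have not been treated here.

\end{document}
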